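# Sharp resilience bounds for the linear and polynomial Littlewood–Offord problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_k(n)$ be the largest probability that a random signed sum of $n$ nonzero reals can be moved to a prescribed value by changing at most $k$ signs. We prove that $p_k(n)=\Theta(n^{-1/(2\cdot 3^k)})$ with absolute constants, uniformly in $k$ and $n$. We show that the transition from $0$ to $1$ occurs at $k=\log_3\log n+O(1)$ and is not sharp. We also prove the same uniform estimate for polynomials of any fixed degree. These results answer questions of Bandeira, Ferber and Kwan. The main tool is a dimension-free reverse isoperimetric inequality for polynomial threshold sets.

## 1. Introduction

Let $\mu$ be the uniform probability measure on $\Omega_n=\{-1,1\}^n$. For $S\subseteq\Omega_n$, let $S^{+k}$ be the set of points within Hamming distance $k$ of $S$. Write $X(\xi)=\sum_{i=1}^n a_i\xi_i$ and

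$$p_k(n)=\max\Big\{\mu\big(\{X=x\}^{+k}\big):\ a_1,\dots,a_n\in\mathbb R\setminus\{0\},\ x\in\mathbb R\Big\}.$$

Logarithms are to base 2 unless another base is shown.

### Previous results

Erdős [3] proved that $p_0(n)=2^{-n}\binom n{\lfloor n/2\rfloor}$. For $k\ge1$, the best results we know of are those of Bandeira, Ferber and Kwan [2, Theorems 1.7–1.9 and Example 1.6].

- For fixed $\varepsilon>0$, we have $p_k(n)\to0$ if $k\le(1-\varepsilon)\log_3\log n$, and $p_k(n)\to1$ if $k\ge(1+\varepsilon)\log_3\log n$.
- We have $p_1(n)=\Theta(n^{-1/6})$, and $p_k(n)=n^{-1/(2\cdot3^k)}(\log n)^{O_k(1)}$ for fixed $k\ge2$.
- We have $p_k(n)=1$ for some $k=O(\log n)$.

They asked whether the logarithmic factor can be removed, and whether there is a sharp threshold, meaning that $p_k\to0$ but $p_{k+a}\to1$ for some $k=k(n)$ and some fixed $a$. They also asked for inverse theorems and for an extension to polynomials.

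For polynomials and $k=0$, Meka, Nguyen and Vu [6] obtained a nearly optimal bound. The optimal bound is due to Kwan and Sauermann [5] in degree two. In all degrees it appears in Grebennikov's exposition [4] of an argument found by GPT-6 Pro. For $k\ge1$, Aigner-Horev, Rosenberg and Weiss [1] proved bounds that depend on norms of the coefficient tensor. As they note, these do not give worst-case estimates.

### New results

**Theorem 1.** There is an absolute constant $c>0$ such that, for all integers $n\ge1$ and $k\ge0$,
$$c\,n^{-1/(2\cdot3^k)}\le p_k(n)\le 7\,n^{-1/(2\cdot3^k)}.$$

The next theorem describes how $p_k(n)$ approaches $1$. Let $\kappa(n,r)$ be the least $k$ with $p_k(n)>1-2^{-r}$.

**Theorem 2.** There is an absolute constant $C$ such that, for all integers $16\le r\le n$,
$$\log\log r-C\ \le\ \kappa(n,r)-\log_3\frac{\log n}{\log r}\ \le\ 2\log\log r+C.$$

**Corollary 3.**

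(a) Let $k=k(n)$ and $\lambda=k-\log_3\log n$. Then $p_k(n)\to0$ if and only if $\lambda\to-\infty$, and $p_k(n)\to1$ if and only if $\lambda\to+\infty$. In particular, there is no sharp threshold.

(b) The least $k$ with $p_k(n)=1$ lies between $\log\log n-O(1)$ and $2\log\log n+O(1)$.

*Proof.* The first equivalence follows from Theorem 1, since $n^{-1/(2\cdot 3^k)}=2^{-3^{-\lambda}/2}$. Next, $p_k(n)\to1$ if and only if, for each fixed $r$, we eventually have $k\ge\kappa(n,r)$. By Theorem 2 this is equivalent to $\lambda\to+\infty$, because $\log\log r-\log_3\log r\to\infty$ as $r\to\infty$. Part (b) is the case $r=n$ of Theorem 2. ∎

The upper bound in Theorem 1 comes from an inequality that does not involve the dimension.

**Theorem 4 (reverse isoperimetry).** Let $n\ge1$ and $k\ge0$.

(a) If $S=\{X\in J\}$, where $X$ is a linear form and $J$ is an interval, then $\mu(S^{+k})\le7\,\mu(S)^{3^{-k}}$.

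(b) If $S=\{f\le0\}$, where $f$ is a real polynomial of degree at most $d$, then $\mu(S^{+k})\le C_d\,\mu(S)^{3^{-k}}$. The constant $C_d$ depends only on $d$.

Consider real multilinear polynomials $f$ of degree $d$, in any number of variables, that contain $m$ degree-$d$ monomials with nonzero coefficients on pairwise disjoint sets of variables. This is the nondegeneracy condition used in [4, 6]. Let $p_{k,d}(m)$ be the supremum of $\mu(\{f=x\}^{+k})$ over all such $f$ and all $x\in\mathbb R$.

**Theorem 5.** For all $d,m\ge1$ and $k\ge0$,
$$c\,m^{-1/(2\cdot3^k)}\le p_k(m)\le p_{k,d}(m)\le C'_d\,m^{-1/(2\cdot3^k)},$$
where $C'_d$ depends only on $d$.

Thus the threshold is $\log_3\log m+O_d(1)$ in every fixed degree.

Theorem 4 also gives an inverse theorem for fixed $k$. Nguyen and Vu [7] proved the following for fixed $B>0$ and $0<\varepsilon<1$. If $\rho=\max_x\mu(X=x)\ge n^{-B}$, then all but at most $\varepsilon n$ of the $a_i$ lie in a proper symmetric generalized arithmetic progression of some rank $s=O(1)$ and size $O(\rho^{-1}n^{-s/2})$. Put $q=\max_x\mu(\{X=x\}^{+k})$. Theorem 4(a) gives $\rho\ge(q/7)^{3^k}$. So if $q\ge n^{-O(1)}$, the same conclusion holds with size $O(q^{-3^k}n^{-s/2})$.

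We do not determine the best coefficient of $\log\log r$ in Theorem 2, and we do not optimize the dependence on $d$.

The linear results have elementary proofs. The polynomial results use the recent resolution of the Gotsman–Linial conjecture [9], a proof of which is included in the appendix.

Throughout, $\xi^F$ denotes $\xi$ with the coordinates in $F$ flipped, and $\xi^i=\xi^{\{i\}}$.

## 2. The linear upper bound

We prove Theorem 4(a). As in [2], we distinguish flips of large coefficients from flips of small ones. Here the distinction is made by rank, with a separate cutoff for each flip.

We may assume that $S\neq\emptyset$, that $J=[\alpha,\beta]$, and that $a_1\ge\dots\ge a_n>0$. Erdős's inequality [3], applied after conditioning on $\xi_{i+1},\dots,\xi_n$, says that every half-open interval $I$ of length $2a_i$ satisfies
$$\mu(X\in I)\le2^{-i}\binom i{\lfloor i/2\rfloor}\le i^{-1/2}.\tag{1}$$

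Fix positive reals $t_1,\dots,t_k$. Put $w_j=a_{\lfloor t_j\rfloor+1}$ if $t_j<n$, and $w_j=0$ otherwise. Given $\xi\in S^{+k}\setminus S$, choose $F=\{i_1<\dots<i_\ell\}$ with $\ell\le k$ and $\xi^F\in S$. One of the following holds.

**(I)** We have $i_j\le t_j$ for some $j\le\ell$. Then $V=\{i_1,\dots,i_j\}$ is one of at most $t_j^j/j!$ sets, and $\xi^V\in S^{+(k-j)}$.

**(II)** We have $i_j>t_j$ for all $j\le\ell$. Then, with $w=2\sum_{j\le k}w_j$,
$$X(\xi)\in[\alpha-w,\alpha)\cup(\beta,\beta+w].$$
This set is a union of half-open intervals, two of length $2w_j$ for each $j$.

Write $q_k=\mu(S^{+k})$. Flipping a fixed set preserves $\mu$, so (1) gives
$$q_k\le q_0+\sum_{j=1}^k\Big(2t_j^{-1/2}+\frac{t_j^j}{j!}\,q_{k-j}\Big).\tag{2}$$

We now induct on $k$, the case $k=0$ being trivial. Let $k\ge1$ and $u=q_0^{3^{-k}}$. We may assume that $u<1/7$. By induction, $q_{k-j}\le7u^{3^j}$. Take $t_j=u^{-2j}/4$. Since $3^j-2j^2\ge1$ for all $j\ge1$, inequality (2) gives
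$$q_k\le u^3+4\sum_{j\ge1}u^j+7u\sum_{j\ge1}\frac{4^{-j}}{j!}\le u\Big(\frac1{49}+\frac{14}3+7(e^{1/4}-1)\Big)<7u.$$
This proves Theorem 4(a). The upper bound in Theorem 1 follows, since $\mu(X=x)\le n^{-1/2}$ by (1). ∎

## 3. The matching construction

Call the coefficient $a_i$ *on* if $\xi_i=1$, and *off* otherwise. Let $Y=(X+\sum a_i)/2$ be the sum of the coefficients that are on. The level sets of $Y$ are those of $X$.

For positive integers $D,m,s$, the *layer* $\mathcal L(D,m,s)$ consists of $s$ copies of each of $D,2D,\dots,(m-1)D$. It is empty if $m=1$, and its sum of squares is at most $sD^2m^3/3$.

Layers of this kind were used in [2], following Rohrbach. We let the multiplicity vary with the scale, as in the Janson–Spencer example presented in [2].

*Proof of the lower bound in Theorem 1.* Since $p_k(n)\ge2^{-n}$, we may assume that $n$ exceeds a large absolute constant. Set $D_0=1$, and for $1\le j\le k$ define
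$$x_j=\Big(\frac n{8^{k-j+1}D_{j-1}^2}\Big)^{1/3},\qquad m_j=\max\{1,\lfloor x_j\rfloor\},\qquad D_j=m_jD_{j-1}.$$
Take the layers $\mathcal L(D_{j-1},m_j,k-j+2)$ for $1\le j\le k$. A nonempty layer has $m_j\le x_j$, so the total sum of squares is at most
$$\frac n3\sum_{t\ge1}(t+1)8^{-t}=\frac{5n}{49}<\frac n8.$$
In particular, there are fewer than $n/8$ coefficients so far. Pad with ones to get $n$ coefficients.

Put $\rho_j=D_j/\sqrt n$. From $x_j/2\le m_j\le\max\{1,x_j\}$ we get
$$2^{-(k-j+2)}\rho_{j-1}^{1/3}\le\rho_j\le\max\{\rho_{j-1},\rho_{j-1}^{1/3}\}.$$
Since $\rho_0=n^{-1/2}$ and $\sum_{t\ge0}(t+2)3^{-t}=15/4$, it follows that
$$2^{-15/4}\,n^{-1/(2\cdot3^k)}\le\rho_k\le1.\tag{3}$$

Write $Y=W+W'$, where $W$ comes from the layers and $W'$ from the padding. Let $y=\lfloor\mathbb EY\rfloor$. Each integer $0\le z<D_k$ has an expansion $z=\sum_jc_jD_{j-1}$ with $0\le c_j<m_j$. Let $G_z$ be the event that

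- for each $j$ with $c_j\ne0$, some copy of $c_jD_{j-1}$ in layer $j$ is on, and
- $|W-\mathbb EW|\le\sqrt n/2$.

The first condition fails with probability at most $\sum_j2^{-(k-j+2)}\le1/2$. The second fails with probability at most $1/8$, because $\operatorname{Var}W\le n/32$. Hence $\Pr(G_z)\ge3/8$.

Condition on any outcome of the layers in $G_z$. Then $Y=y+z$ holds exactly when $W'$ equals a particular integer within $2\sqrt n$ of its mean. The variable $W'$ is binomial, with between $7n/8$ and $n$ fair trials. By Stirling's formula this has probability at least $c'/\sqrt n$, for an absolute constant $c'>0$.

On $G_z\cap\{Y=y+z\}$, turning off at most $k$ coefficients makes $Y=y$. These events are disjoint for different $z$, so
$$p_k(n)\ge D_k\cdot\frac38\cdot\frac{c'}{\sqrt n}=\frac{3c'}8\rho_k.$$
Now apply (3). ∎

## 4. A recursion lemma

The remaining upper bounds on probabilities use recursions of the form
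$$q_k\le A\varepsilon+\sum_{j=1}^kA^{j^2}\varepsilon^{-(b-1)j}q_{k-j}.\tag{4}$$

**Lemma 6.** Let $b\in\{2,3\}$, $A\ge1$, $K=6A^3$, $k\ge1$ and $0<u\le1$. Suppose that $q_0,\dots,q_k\in[0,1]$ satisfy (4) for all $\varepsilon\in[u,1]$, and that $q_{k-j}\le Ku^{b^j}$ for $1\le j\le k$. Then $q_k\le Ku$.

*Proof.* We may assume that $u<1/K$. Put $L=3A^2$ and $\varepsilon=Lu\le1$. Since $u\le1/L$ and $b^j-1\ge(b-1)j$, the $j$th summand in (4) is at most
$$Ku\,A^{j^2}L^{-(b-1)j}u^{b^j-1-(b-1)j}\le Ku\,A^{j^2}L^{-(b^j-1)}\le Ku\,3^{-j}.$$
The last step uses $b^j-1\ge\max\{j,j^2/2\}$. Hence $q_k\le3A^3u+Ku/2=Ku$. ∎

## 5. Polynomials

For a polynomial there is no fixed ordering of the variables by importance. In its place we construct a map $H$ from the cube to Hilbert space. This map changes substantially in only a few directions at each point, and it separates $S$ from most of its complement.

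Throughout this section, $d\ge1$, $f$ has degree at most $d$, and $S=\{f\le0\}$.

### 5.1. Tools

Say that $g$ *separates* two points if it is positive at exactly one of them.

**Theorem GL** (OpenAI [9]). If $g$ has degree at most $d$ and $\xi$ is uniform on $\Omega_N$, then
$$\sum_{i=1}^N\Pr\big(g\text{ separates }\xi,\xi^i\big)\le8d\sqrt N.$$

A *$\delta$-random set* contains each index independently with probability $\delta$. For $L\delta\le1$, a *$\delta$-family* $T_1,\dots,T_L$ is a family of disjoint sets generated as follows. Independently, each index is put in $T_j$ with probability $\delta$ for each $j$, and in none of the sets with probability $1-L\delta$.

For $U\subseteq[L]$, the union $T_U=\bigcup_{j\in U}T_j$ is a $|U|\delta$-random set. For any fixed disjoint sets $T_j$ and fixed $\xi$, each coordinate of $\xi^{T_U}$ is an affine function of the indicator vector of $U$. So $U\mapsto g(\xi^{T_U})$ is a polynomial of degree at most $\deg g$ on an $L$-dimensional cube.

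The standard random-partition argument of Peres (see [8, Section 5.5]) turns Theorem GL into a noise bound. If $\deg g\le d$, $0<\delta\le1/2$, and $T$ is a $\delta$-random set independent of $\xi$, then
$$\Pr\big(g\text{ separates }\xi,\xi^T\big)\le12d\sqrt\delta.\tag{5}$$
Indeed, take a $\delta$-family with $L=\lfloor1/\delta\rfloor\ge1/(2\delta)$. Apply Theorem GL to $U\mapsto g(\xi^{T_U})$, and average over $\xi$ and the family. This shows that $L$ times the left side of (5) is at most $8d\sqrt L$.

We also use Bonami's inequality $\|G\|_4\le3^{d/2}\|G\|_2$ for polynomials $G$ of degree at most $d$ on a uniform cube [8, Chapter 9]. Together with Hölder's inequality $\|G\|_2\le\|G\|_1^{1/3}\|G\|_4^{2/3}$, it gives
$$\|G\|_2\le3^d\|G\|_1.\tag{6}$$

### 5.2. Stability of the value

Inequality (5) says that noise rarely changes the sign of $f$. We need the stronger statement that at most points it approximately preserves the value.

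Put $\eta=2^{-d-2}$. Call $\xi$ *$\delta$-unstable* if $f(\xi)>0$ and, for a $\delta$-random set $T$,
$$\Pr_T\big(|f(\xi^T)-f(\xi)|>\eta f(\xi)\big)>\eta.$$

**Lemma 7.** For $0<\delta\le1/2$, the set of $\delta$-unstable points has measure $O_d(\sqrt\delta)$.

*Proof.* Put $M=9^{d+1}/\eta^2$ and $L=\lceil2M/\eta\rceil$. These depend only on $d$, so we may assume that $\delta\le1/(4L)$. Take a uniform $\xi$ and an independent $\delta$-family $T_1,\dots,T_L$. Define polynomials of degree at most $d$ by
$$g_j^+(\omega)=f(\omega^{T_j})-(1+\eta)f(\omega),\qquad g_j^-(\omega)=(1-\eta)f(\omega)-f(\omega^{T_j}).$$
Let $\mathcal E$ be the event that, for some $U\subseteq[L]$, the points $\xi$ and $\xi^{T_U}$ are separated by $f$, or by some $g_j^\pm$ with $j\notin U$.

Fix $U$ and $j\notin U$, and condition on $T_j$ and the coordinates of $\xi$ in $T_j$. Then $g_j^\pm$ is a fixed polynomial in the remaining coordinates, which are uniform. The set $T_U$ is a random subset of those coordinates with rate $|U|\delta/(1-\delta)\le2L\delta\le1/2$. So (5) applies to $g_j^\pm$, and it applies directly to $f$. A union bound gives $\Pr(\mathcal E)=O_d(\sqrt\delta)$.

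Call $j$ *bad* if $|f(\xi^{T_j})-f(\xi)|>\eta f(\xi)$. We claim that if $f(\xi)>0$ and $\mathcal E$ fails, then at most $M$ indices are bad.

Under these assumptions, $G(U)=f(\xi^{T_U})$ is positive for every $U$. For each bad $j$, either $G(U\cup\{j\})>(1+\eta)G(U)$ for all $U\not\ni j$, or $G(U\cup\{j\})<(1-\eta)G(U)$ for all $U\not\ni j$. Averaging over $U$ shows that the $j$th linear Fourier coefficient of $G$ satisfies
$$|\widehat G(\{j\})|\ge\frac\eta{2+\eta}\,\mathbb EG\ge\frac\eta3\|G\|_1.$$
By Parseval's identity and (6), there are at most $9^{d+1}/\eta^2=M$ such $j$. This proves the claim.

Now fix a $\delta$-unstable $\xi$. The proportion of bad indices has mean greater than $\eta$, so it exceeds $\eta/2$ with probability at least $\eta/2$. In that case there are more than $\eta L/2\ge M$ bad indices, so $\mathcal E$ holds. The unstable points therefore have measure at most $(2/\eta)\Pr(\mathcal E)$. ∎

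### 5.3. The separating map

**Lemma 8.** Let $0<\delta\le1/(2d+2)$. There are a map $H:\Omega_n\to\ell^2$ and a set $\mathcal B\subseteq\Omega_n$ with $\mu(\mathcal B)=O_d(\sqrt\delta)$ such that

(i) $\sum_{i=1}^n\|H(\omega^i)-H(\omega)\|^2\le(d+1)/\delta$ for every $\omega\in\Omega_n$;

(ii) $\|H(\xi)-H(\zeta)\|\ge\eta/2$ whenever $\xi\notin S\cup\mathcal B$ and $\zeta\in S$.

*Proof.* Let $\mathcal B$ be the set of points that are $s\delta$-unstable for some $s\in[d+1]$. Lemma 7 bounds its measure.

Put $\gamma=1/(1-\eta)$ and $I_v=[\gamma^v,\gamma^{v+1})$ for $v\in\mathbb Z$. For $s\in[d+1]$ and $v\in\mathbb Z$, define
$$H_{s,v}(\omega)=\Pr\big(f(\omega^T)\in I_v\big),\qquad\text{where $T$ is an $s\delta$-random set.}$$

For (i), fix $\omega,s,v$. Put $p=s\delta\le1/2$, and let $h(T)$ be the indicator that $f(\omega^T)\in I_v$. Let $\Delta_i=\mathbb E[h\mid i\in T]-\mathbb E[h\mid i\notin T]$. Then
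$$H_{s,v}(\omega^i)-H_{s,v}(\omega)=(1-2p)\Delta_i.$$
The variables $\chi_i=(\mathbf 1_{i\in T}-p)/\sqrt{p(1-p)}$ are orthonormal, and $\mathbb E[h\chi_i]=\sqrt{p(1-p)}\,\Delta_i$. By Bessel's inequality,
$$\sum_i\big(H_{s,v}(\omega^i)-H_{s,v}(\omega)\big)^2\le\frac{(1-2p)^2}{p(1-p)}\,\mathbb Eh^2\le\frac{H_{s,v}(\omega)}\delta.$$
Since $\sum_vH_{s,v}(\omega)\le1$, summing over $v$ and $s$ proves (i).

For (ii), choose $v$ with $f(\xi)\in I_v$, and let $I^*=I_{v-1}\cup I_v\cup I_{v+1}$. This interval contains $[(1-\eta)f(\xi),(1+\eta)f(\xi)]$. Since $\xi\notin\mathcal B$, for every $s\in[d+1]$ an $s\delta$-random set $T$ satisfies
$$\Pr\big(f(\xi^T)\in I^*\big)\ge1-\eta.\tag{7}$$

Take a $\delta$-family $T_1,\dots,T_{d+1}$. Differences of order $d+1$ annihilate polynomials of degree $d$, which gives the usual self-correction identity
$$f(\zeta)=\sum_{\emptyset\ne U\subseteq[d+1]}(-1)^{|U|+1}f(\zeta^{T_U}).$$
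If all the values $f(\zeta^{T_U})$ on the right were in $I^*$, we would have
$$f(\zeta)\ge\gamma^{v-1}\big(2^d-(2^d-1)\gamma^3\big)>0,$$
because $\gamma^{-3}\ge1-3\eta>1-2^{-d}$. This contradicts $\zeta\in S$.

Hence some nonempty $U$ satisfies $\Pr(f(\zeta^{T_U})\notin I^*)\ge2^{-d-1}=2\eta$. Compare this with (7) for $s=|U|$. The coordinates $(s,v-1)$, $(s,v)$ and $(s,v+1)$ of $H(\xi)-H(\zeta)$ have sum at least $\eta$. So $\|H(\xi)-H(\zeta)\|\ge\eta/\sqrt3\ge\eta/2$. ∎

### 5.4. Proofs of Theorems 4(b) and 5

*Proof of Theorem 4(b).* Assume $S\ne\emptyset$ and write $q_k=\mu(S^{+k})$. Let $k\ge1$ and $0<\varepsilon\le1$. Apply Lemma 8 with $\delta=\varepsilon^2/(2d+2)$, and put
$$\theta_j=\frac\eta2\big(1-2^{-j-1}\big)\qquad(j\ge0).$$

Let $\xi\in S^{+k}\setminus(S\cup\mathcal B)$, and choose $F$ with $|F|\le k$ and $\xi^F\in S$. Choose an inclusion-minimal $V\subseteq F$ satisfying
$$\|H(\xi^V)-H(\xi)\|\ge\theta_{|V|}.$$
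Such a set exists because $F$ qualifies by Lemma 8(ii). It is nonempty because $\theta_0>0$.

Put $j=|V|$ and $\omega=\xi^V$, so that $\omega\in S^{+(k-j)}$. For each $i\in V$, minimality gives $\|H(\omega^i)-H(\xi)\|<\theta_{j-1}$. Therefore
$$\|H(\omega^i)-H(\omega)\|>\theta_j-\theta_{j-1}=\eta\,2^{-j-2}.$$
For given $\omega$ and $j$, Lemma 8(i) shows that at most $(d+1)4^{j+2}/(\eta^2\delta)$ indices $i$ satisfy this inequality. The pair $(\omega,V)$ determines $\xi$, so
$$q_k\le q_0+O_d(\sqrt\delta)+\sum_{j=1}^k\Big(\frac{(d+1)4^{j+2}}{\eta^2\delta}\Big)^jq_{k-j}.$$

Absorb $q_0$ into the term $j=k$. We obtain (4) with $b=3$ and a constant $A$ depending only on $d$. Induction on $k$, using Lemma 6 with $u=q_0^{3^{-k}}$, gives $q_k\le6A^3q_0^{3^{-k}}$. ∎

*Proof of Theorem 5.* Let $f$ be as in the definition of $p_{k,d}(m)$, and let $Z=\{f=x\}$. It is known that $\mu(Z)=O_d(m^{-1/2})$ [4, Theorem 1.1]. We recall how this also follows from Theorem GL, along the lines of [6].

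Let $B_1,\dots,B_m$ be the supports of the disjoint monomials, and choose $T_j\subseteq B_j$ uniformly at random. However the variables outside $B_j$ are fixed, $f$ remains nonconstant. Hence $\Pr(\zeta^{T_j}\notin Z)\ge2^{-d}$ for every $\zeta\in Z$. Applying Theorem GL to $U\mapsto(f(\xi^{T_U})-x)^2$ and averaging gives $m2^{-d}\mu(Z)\le16d\sqrt m$.

The upper bound now follows from Theorem 4(b), applied to $(f-x)^2$.

For the lower bound, take $X$ and $x$ attaining $p_k(m)$. Let $f=(X-x)L_2\cdots L_d$, where each $L_i$ is a sum of $m$ new variables. This polynomial has $m$ disjoint degree-$d$ monomials, and it vanishes whenever $X=x$. So $p_{k,d}(m)\ge p_k(m)$, and Theorem 1 completes the proof. ∎

## 6. Proof of Theorem 2

### 6.1. The lower bound on $\kappa$

Fix $a_1\ge\dots\ge a_n>0$. We repeat the argument of Section 2 under a measure $\nu$ that spreads $X$ out more than $\mu$ does.

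Let $\tau_1,\tau_2,\ldots$ be the sequence $\frac12,\frac14,\frac34,\frac18,\frac38,\frac58,\frac78,\dots$. Its first $i$ terms cut $[0,1]$ into intervals of length at most $2/i$. Choose $\tau$ uniformly in $[0,1]$. For $i\le r$, set $\xi_i=1$ if and only if $\tau_i\le\tau$. Choose the other coordinates independently and uniformly, and let $\nu$ be the law of $\xi$.

Every pattern on the first $r$ coordinates has probability at most $2/r\le1/2$, so
$$\nu\le2^{r-1}\mu.\tag{8}$$

Let $I$ be a half-open interval of length $2a_i$, and put $i'=\min\{i,r\}$. Given the last $n-r$ coordinates, $X$ is a nondecreasing function of $\tau$ that jumps by at least $2a_i$ at each of $\tau_1,\dots,\tau_{i'}$. Hence $\nu(X\in I)\le2/i'$. If $i>2r$, then Erdős's inequality on the coordinates $r+1,\dots,i$ also gives $\nu(X\in I)\le(i-r)^{-1/2}$. It follows that, for every $i$,
$$\nu(X\in I)\le2i^{-1/2}\qquad\text{and}\qquad\nu(X\in I)\le2i^{-1}+2r^{-1/2}i^{-1/4}.\tag{9}$$
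For $i>r$, the second bound comes from the geometric mean of $2/r$ and $2i^{-1/2}$.

Now put $q_k=\max_x\nu(\{X=x\}^{+k})$, so that $q_0\le2n^{-1/2}$. Apply the dichotomy of Section 2. In case (I),
$$X(\xi^{F\setminus V})=x+2\sum_{i\in V}a_i\xi_i.$$
Thus $\xi\in\{X=x'\}^{+(k-j)}$ for one of at most $(2t_j)^j$ fixed values $x'$. So case (I) has $\nu$-measure at most $\sum_j(2t_j)^jq_{k-j}$.

We bound case (II) by (9), using two different choices of cutoffs.

- For $0<\varepsilon\le1$, take $t_j=4^j\varepsilon^{-2}$. Case (II) has measure at most $4\varepsilon$. This gives (4) with $b=3$ and $A=12$.
- For $r^{-1/2}\le\varepsilon\le1$, take $t_j=4^j\varepsilon^{-1}$. Case (II) has measure at most $4\varepsilon\sum_{j\ge1}(4^{-j}+2^{-j/2})<12\varepsilon$. This gives (4) with $b=2$ and $A=12$.

In both cases we used $(2\cdot4^j)^j+1\le12^{j^2}$, which also absorbs the term $q_0$.

Let $K=6\cdot12^3$. The first recursion and Lemma 6 give $q_k\le Kn^{-1/(2\cdot3^k)}$ for all $k$. Put
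$$k_0=\Big\lceil\log_3\frac{\log n}{\log r}\Big\rceil,\qquad u_0=n^{-1/(2\cdot3^{k_0})}\in[r^{-1/2},r^{-1/6}].$$
We claim that $q_k\le Ku_0^{2^{k_0-k}}$ for all $k\ge0$. For $k\le k_0$, this is weaker than the bound just proved. For $k>k_0$, it follows by induction from the second recursion and Lemma 6, because $u=u_0^{2^{k_0-k}}\ge r^{-1/2}$.

Consequently $q_k\le1/2$ whenever
$$k\le k_0+\log\log r-\log\big(6\log(2K)\big).$$
For such $k$, inequality (8) shows that the complement of $\{X=x\}^{+k}$ has $\mu$-measure at least $2^{-r}$, for every $x$. The coefficients were arbitrary, so $p_k(n)\le1-2^{-r}$. This proves the lower bound. ∎

### 6.2. The upper bound on $\kappa$

We use the terminology of Section 3. The following lemma allows a layer to work for every sign pattern, at the cost of a second flip.

**Lemma 9.** Let $m$ be a power of two, and let each of the coefficients $1,\dots,m-1$ be on or off. For every residue $z$ modulo $m$, at most two flips suffice to change the sum by $z$ modulo $m$.

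*Proof.* Call a residue *available* if a single flip changes the sum by that residue. For every nonzero residue $w$, at least one of $w$ and $-w$ is available.

Assume $z\ne0$, and let $t\ge1$ be least such that $tz$ is available. Since $z$ or $-z$ is available, $t$ exists and is smaller than the order of $z$. If $t=1$, we are done.

Otherwise $(t-1)z$ is nonzero and unavailable, so $-(t-1)z$ is available. The residues $tz$ and $-(t-1)z$ are distinct, because $2t-1$ is invertible modulo $m$. They therefore come from different coefficients, and their sum is $z$. ∎

Since $\kappa(n,r)\le n$, we may assume that $n$ exceeds a large absolute constant. Choose an integer $\ell$ such that $\Lambda=2^\ell$ satisfies $2rn\le\Lambda^2<8rn$. Put $R=\lceil\log r\rceil$, and for $j\ge0$ define
$$e_j=\min\{\ell,\ R(3^j+2j+4)\},\qquad g_j=\min\{e_0,\ 2^j+j+2\}.$$
Note that $g_0=3$. Let $h$ and $h'$ be the least indices with $e_h=\ell$ and $g_{h'}=e_0$. Since $\ell\le2\log n$ and $e_0\le5R$,
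$$h\le\log_3\frac{\log n}{\log r}+O(1),\qquad h'\le\log\log r+O(1).\tag{10}$$

Take the following coefficients, and pad with ones to length $n$:

- the *fine layers* $\mathcal L(\Lambda2^{-e_j},\,2^{e_j-e_{j-1}},\,s_j)$ for $1\le j\le h$, where $s_j=r+e_j+j+1$;
- the *coarse layers* $\mathcal L(\Lambda2^{-g_j},\,2^{g_j-g_{j-1}},\,1)$ for $1\le j\le h'$;
- the six *top coefficients* $2^i\Lambda/8$ for $0\le i\le5$.

**The construction fits.** For $1\le j\le h$ we have $3e_{j-1}-e_j\ge R(4j+2)$ and $s_j\le r(3^j+3j+6)\le4r3^j$. So the fine layers have total sum of squares at most
$$\sum_js_j\Lambda^22^{e_j-3e_{j-1}}\le32n\sum_{j\ge1}(3/r^4)^j\le n/4.$$
In particular, they contain at most $n/4$ coefficients.

For $1\le j\le h'$ we have $2g_{j-1}-g_j\ge j$. So the coarse coefficients have sum at most
$$\sum_j\Lambda2^{g_j-2g_{j-1}}\le\Lambda\le3n.$$
They are distinct positive integers, so there are at most $\sqrt{6n}$ of them. Thus fewer than $n$ coefficients are used before padding.

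**A likely event.** Let $Y_0$ be the contribution to $Y$ of the fine layers and the padding. These coefficients have sum of squares at most $2n$. By Hoeffding's inequality,
$$\Pr(|Y_0-\mathbb EY_0|>\Lambda)\le2e^{-\Lambda^2/n}\le2e^{-2r}<2^{-r-1}.$$
The probability that some value in some fine layer has all its copies off is at most $\sum_j2^{e_j-s_j}\le2^{-r-1}$. So with probability greater than $1-2^{-r}$, neither event occurs. Assume this from now on.

**The correction.** Let $Y'$ denote the current contribution of all coefficients other than the top six. Initially it is a multiple of $\Lambda2^{-e_h}=1$.

Process the fine layers in the order $j=h,\dots,1$. At layer $j$, turn off at most one coefficient to make $Y'$ a multiple of $\Lambda2^{-e_{j-1}}$.

Then process the coarse layers in the order $j=h',\dots,1$. By Lemma 9, at most two flips in layer $j$ make $Y'$ a multiple of $\Lambda2^{-g_{j-1}}$. At the end, $Y'$ is a multiple of $\Lambda/8$.

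The fine flips subtract at most $\sum_{j=1}^h\Lambda2^{-e_{j-1}}\le\Lambda$ in total. The coarse layers always contribute between $0$ and $\Lambda$. Hence the final value satisfies $|Y'-\mathbb EY_0|\le2\Lambda$.

Let $y$ be the largest multiple of $\Lambda/8$ not exceeding $\mathbb EY_0+2\Lambda$. This target does not depend on $\xi$. We have $y-Y'=i\Lambda/8$ for an integer $0\le i\le32$, so at most six flips among the top coefficients make $Y=y$.

Therefore $\kappa(n,r)\le h+2h'+6$, and (10) completes the proof of Theorem 2. ∎

## Appendix. A proof of Theorem GL

Theorem GL is due to OpenAI [9]. We include a proof because that work is a recent preprint. We claim no originality for the statement or the method.

Let $\mathcal I$ be the sum in the theorem. Since $\mathcal I\le N$, we may assume that $d\le\sqrt N$. After subtracting a small positive constant, we may also assume that $g$ has no zeros on $\Omega_N$.

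Work in $\mathbb R^{\Omega_N}$ with the standard inner product. Let $F_k=\{|g|^{1/2}p:\deg p\le k\}$, with $F_{-1}=\{0\}$. For $0\le k\le N$, let $\Pi_k$ be the orthogonal projection onto $F_k\cap F_{k-1}^\perp$. It has rank $\binom Nk$. Put
$$M=\sum_k(k-N/2)\Pi_k,\qquad\|B\|_*^2=2^{-N}\sum_{x,y}B_{xy}^2,\qquad m_t=2^{-N}\sum_{\operatorname{dist}(x,y)=t}M_{xy}^2.$$
Then $\sum_tm_t=2^{-N}\operatorname{tr}M^2=N/4$.

**Step 1.** Let $Z$ be multiplication by the coordinate $x_j$. It is symmetric and orthogonal, and it maps $F_k$ into $F_{k+1}$. So $\Pi_kZ\Pi_l=0$ when $|k-l|\ge2$. With the unitary matrix $W=\sum_k\mathrm i^k\Pi_k$, this gives
$$MZ-ZM=\frac{WZW^*-W^*ZW}{2\mathrm i}.$$
Hence $MZ-ZM$ has operator norm at most $1$. Its entries are $M_{xy}(y_j-x_j)$, so for all $x$ and $j$,
$$\sum_{y:\,y_j\ne x_j}M_{xy}^2\le\frac14.\tag{11}$$
Summing gives $\sum_ttm_t\le N/4=\sum_tm_t$. Thus $\sum_{t\ge2}m_t\le m_0$, and so
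$$m_0+m_1\ge N/4-m_0.\tag{12}$$

**Step 2.** Let $J$ be the diagonal matrix with entries $J_x=\operatorname{sgn}(g(x))\prod_jx_j$. If $\deg p+\deg q+d<N$, then $\sum_xg(x)p(x)q(x)\prod_jx_j=0$. Hence $\Pi_kJ\Pi_l=0$ when $k+l<N-d$.

Since $J$ is orthogonal, the numbers $\|\Pi_kJ\Pi_l\|_*^2$ form a probability distribution on pairs $(k,l)$ with both marginals $\operatorname{Bin}(N,1/2)$. Under this distribution, $\alpha=k-N/2$ and $\beta=N/2-l$ have the same law, and $\alpha+d\ge\beta$.

Let $\varphi(t)=t|t|$. For $u\ge v$ we have $(u-v)^2\le2(\varphi(u)-\varphi(v))$. Therefore
$$\mathbb E(\alpha-\beta)^2+d^2=\mathbb E(\alpha+d-\beta)^2\le2\,\mathbb E\big[\varphi(\alpha+d)-\varphi(\alpha)\big]\le4d\,\mathbb E|\alpha|+2d^2.$$
As $\mathbb E|\alpha|\le\sqrt N/2$, we obtain $\|MJ+JM\|_*^2=\mathbb E(\alpha-\beta)^2\le3d\sqrt N$. Equivalently,
$$\Delta:=2^{-N}\sum_{x,y:\,J_x=J_y}M_{xy}^2\le\tfrac34d\sqrt N.$$

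**Step 3.** Adjacent points $x,y$ have $J_x\ne J_y$ exactly when $g$ does not separate them. There are $2^N(N-\mathcal I)$ such ordered pairs, and each has $M_{xy}^2\le1/4$ by (11). So $m_0+m_1\le\Delta+(N-\mathcal I)/4$. Also $m_0\le\Delta$. Combining these with (12) gives $\mathcal I\le8\Delta\le6d\sqrt N$, which proves the theorem. ∎
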